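\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\fr}{\mathsf{M}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\ub}{\bar u}
\newcommand{\Cech}{\check{C}}
\newcommand{\us}{\Gamma_{\mathrm{us}}}
\newcommand{\dmod}{\text{-}\mathsf{mod}}
\newcommand{\RInd}{R\mathrm{Ind}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
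\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Localization for multiplicative quiver varieties]{Localization for quantized multiplicative quiver varieties at a root of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a derived Beilinson--Bernstein theorem for quantized multiplicative quiver varieties at roots of unity of large odd order, for every quiver and every indivisible dimension vector. It holds away from finitely many walls, which do not depend on the order. The Azumaya algebra splits near each fiber of the map to the affine quotient, and the number of simple modules with a given central character is the total Betti number of that fiber. Under a flatness condition and an explicit bound on the order, we compute the global sections and prove cohomology vanishing for all parameters.
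\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the representation theory of Jordan's quantized multiplicative quiver varieties \cite{J} when $q$ is a root of unity. We describe their derived categories of modules by twisted coherent sheaves on the classical variety, and we use this description to count simple modules.

The abelian case, that of multiplicative hypertoric varieties, was studied by Ganev \cite{Ga} and by Cooney \cite{Co}. Ganev obtained an Azumaya algebra by Hamiltonian reduction of $q$-difference operators and split it along the fibers of the affinization map. He proved a derived equivalence on the condition that the localization functor has finite homological dimension. He also asked when this condition holds, conjectured a formula for the global sections, and anticipated that the picture extends to quivers with higher dimension vectors. In that generality, the Azumaya property is a theorem of Ganev, Jordan and Safronov \cite{GJS}. To our knowledge, cohomology vanishing and localization have remained open. The varieties are not conical, and there is no evident filtration that reduces these questions to commutative geometry.

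To state our results, fix a quiver $Q$ with vertex set $I$, an indivisible dimension vector $v$, and a generic stability parameter $\theta$. Let $q$ be a root of unity of odd order $\ell>1$, and let $\xi\in(\C^\times)^I$ satisfy $\xi^v=1$. Let $\pi:\M\to\M_0$ be the map from the smooth multiplicative quiver variety with parameter $\xi^\ell$ to the affine one. Quantum Hamiltonian reduction at $\xi$ produces an algebra $A$, finite over $\cO(\M_0)$, and a sheaf of algebras $\cA$ on $\M$. We call $\xi$ \emph{$C$-regular} if
\[
\xi^{da}\neq q^m\qquad\text{for all }\ 0<a<v,\quad 1\le d\le C,\quad |m|\le C .
\]

\begin{theorem}[Theorems \ref{thm:loc} and \ref{thm:count}]\label{thm:main}
There is a constant $C$, depending only on $(Q,v,\theta)$, such that the following statements hold whenever $\ell>C$ and $\xi$ is $C$-regular.
\begin{enumerate}
\item We have $R\Gamma(\M,\cA)=A$, the algebra $A$ has finite global dimension, and
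\[
R\Gamma: D^b(\cA\dmod)\xrightarrow{\ \sim\ } D^b(A\dmod).
\]
\item The number of simple $A$-modules with central character $x\in\M_0$ is $\dim H^*(\pi^{-1}(x),\C)$.
\end{enumerate}
\end{theorem}

No flatness hypothesis is made, and no classical parameter is excluded. Among the $\xi$ with a given value of $\xi^\ell$, the proportion that are not $C$-regular is $O(1/\ell)$. In particular, the theorem covers the most singular case $\xi^\ell=1$. There, for $Q$ without loops, the number of simple modules over the zero representation is the value at $1$ of the Kac polynomial (Corollary \ref{cor:kac}).

The next two results apply to all $\xi$. The second is a non-abelian form of the conjecture in \cite[\S4.2]{Ga}.

\begin{theorem}[Theorems \ref{thm:azumaya} and \ref{thm:split}]
The Azumaya algebra $\cA$ has rank $\ell^{\dim\M}$ on every component of $\M$. It splits over the completion of $\M_0$ at any point.
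\end{theorem}

\begin{theorem}[Theorem \ref{thm:sections}]
Suppose that $v$ satisfies Crawley-Boevey's flatness condition and that $\ell\ge3\max_i v_i$. Then $R\Gamma(\M,\cA)=A$, and $R\Gamma$ is an equivalence if and only if $A$ has finite global dimension.
\end{theorem}

The model for these results is the localization theorem in positive characteristic of Bezrukavnikov, Mirkovi\'c and Rumynin \cite{BMR}, and its analogues in \cite{BeKa,BFG}. At roots of unity, quantum flag varieties are considered in \cite{BaKr}. The closest non-abelian precedent is the work of Varagnolo and Vasserot \cite{VV} on the double affine Hecke algebra of $\GL_n$, which corresponds to the framed Jordan quiver. They prove vanishing by a deformation to positive characteristic, and they obtain finite global dimension from the Hecke algebra. For a general quiver we have no such auxiliary algebra. For additive quantizations, see \cite{MN,Lo}.

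Our proof has two ingredients. The first is a family of parabolic Koszul complexes for $q$-difference operators, which are exact on the stable locus and whose weights do not depend on $\ell$. They control the rank of $\cA$, its cohomology, and generation of the derived category. The reduction of weights to a zonotope is taken from \v{S}penko and Van den Bergh \cite{SV} and from Halpern-Leistner and Sam \cite{HS}, and the vanishing theorem is modelled on Teleman's \cite{Te}. These complexes reduce localization to finitely many algebraic conditions on $(q,\xi)$. The second ingredient is to let $q$ vary. At a root of unity the conditions can fail only when $\xi^\ell$ lies on a classical wall, and Lang's theorem on torsion points \cite{La} then confines the failure to finitely many walls. The idea of bounding the bad parameters uniformly comes from Kaledin's work in characteristic $p$ \cite{Ka}. Our constant $C$ is not effective, and we do not determine the exact set of bad parameters.

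Section \ref{sec:prelim} collects the facts we use about quantum groups, multiplicative quiver varieties and moment maps. Section \ref{sec:D} constructs the Koszul complexes. Section \ref{sec:azumaya} treats the rank, splitting and global sections of $\cA$. Section \ref{sec:loc} proves the localization theorem and counts simple modules.

\section{Preliminaries}\label{sec:prelim}

\subsection{Quantum groups}

Let $Q$ be a connected quiver with at least two vertices. Loops are allowed, and framed quivers are included by adding a vertex of dimension one. Fix $v\in\Z_{>0}^I$ and $\theta\in\Z^I$ such that $\theta\cdot v=0$ and $\theta\cdot a\ne0$ for $0<a<v$. Such a $\theta$ exists exactly when $v$ is indivisible.

Put $G=\prod_i\GL(v_i)$ and $\bar G=G/\C^\times$. Let $\Sy$ be the Weyl group, $\Lambda=\Z^{\sum v_i}$ the weight lattice, and $\Lambda_0\subset\Lambda$ the sublattice of weights with coordinate sum zero. We regard $\theta$ as the weight $\prod_i\det^{\theta_i}\in\Lambda_0$. A \emph{coweight} is a real linear functional $\sigma$ on $\Lambda_0$. If $\sigma$ is the indicator function of a nonempty proper set of coordinates, then $\sigma(\theta)\neq0$.

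Let $U$ be Lusztig's divided power quantum group of $G$, and $B\subset U$ its positive Borel subalgebra. All modules are integrable. We write $\HH(U,M)=R\Hom_U(\C,M)$, and similarly for subalgebras. For transcendental $q$, all $U$-modules are semisimple. If $q$ has odd order $\ell>1$, we have the small quantum group $u\subset U$, the Frobenius pullback from $G$-modules to $U$-modules, and the following facts \cite{APW,An,Do,Pa}.

\begin{enumerate}
\item[(Q1)] $\HH(B,\lambda)=0$ unless $\lambda$ is a sum of positive roots. For a $U$-module $M$, we have $\HH(B,\lambda\otimes M)=\HH(U,\RInd_B^U\lambda\otimes M)$.
\item[(Q2)] For $\tau\in\Lambda_0-\rho$ with dominant conjugate $\tau^+$, let $L(\tau)$ be the simple module of highest weight $\tau^+-\rho$, or zero if $\tau$ is singular. For regular $\tau$, it occurs exactly once in the total cohomology of $\RInd_B^U(\tau+\rho)$. For any $\tau$, all other composition factors are of the form $L(\tau')$, with $\tau'$ in the convex hull of $\Sy\tau$ but not in $\Sy\tau$. The Euler characteristic is given by Weyl's formula.
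\item[(Q3)] Modules with a good filtration are $U$-acyclic and closed under tensor products, and the dimension of their invariants is determined by their character. Every finite-dimensional module has a finite coresolution by such modules. If $\lambda$ is dominant and $\langle\lambda+\rho,\alpha^\vee\rangle\le\ell$ for all roots $\alpha$, then the Weyl module of highest weight $\lambda$ is simple and has a good filtration.
\item[(Q4)] We have $H^i(U,M)=H^i(u,M)^G$, and the functor $\Ind_u^U$ is exact. Every simple $u$-module extends to $U$, and the Steinberg module $\mathrm{St}$ is projective over $u$.
\end{enumerate}

\subsection{Multiplicative quiver varieties}\label{sub:mqv}

Consider the space of representations of the doubled quiver of dimension $v$, and let $N$ be its dimension. Let $\fr$ be the open subset where $1+X_eX_{e^*}$ is invertible for each non-loop $e$, and $X_e$, $X_{e^*}$ are invertible for each loop $e$. Let $G_1=\{g\in G:\prod_i\det g_i=1\}$. The group-valued moment map $\mu:\fr\to G_1$ is an ordered product of the matrices $(1+X_hX_{h^*})^{\pm1}$ and, for loops, of group commutators. The substitution $X_{e^*}\mapsto X_{e^*}-X_e^{-1}$ for loops identifies $\fr$ with an open subset of the space used in \cite{CBS}.

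Let $\Xi=\{\xi\in(\C^\times)^I:\xi^v=1\}$, viewed as a central torus in $G_1$. For $z\in\Xi$, put $Y=\mu^{-1}(z)$ and $\M_0=Y/\!/G$. A point is $\theta$-semistable if some semi-invariant of weight $m\theta$, with $m>0$, is nonzero there. We recall the following from \cite{CBS,Ya}.

Semistable points are stable, $\bar G$ acts freely on them, and $\mu$ is smooth at these points. The stable locus $Y^s$ is a $\bar G$-torsor over a smooth symplectic variety $\M$, of dimension $N-2\dim\bar G$ if nonempty. The map $\pi:\M\to\M_0$ is projective, and $\theta$ gives an ample line bundle $\cO(1)$. If a point of $Y$ has a subrepresentation of dimension $a$, then $z^a=1$. Hence
\begin{equation}\label{eq:generic}
Y=Y^s\ \text{ and }\ \M=\M_0\qquad\text{if $z^a\ne1$ for all $0<a<v$.}
\end{equation}

\subsection{Quantum moment maps}

Let $O^+$ be the tensor product of the reflection equation algebras at the vertices, generated by the entries of matrices $L_i$. Let $O$ be its localization at the quantum determinants, with counit $\epsilon$ and Rosso homomorphism $\kappa:O\to U$. A \emph{quantum moment map} for a $U$-module algebra $D$ is an equivariant homomorphism $\mu_q:O\to D$ with
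\begin{equation}\label{eq:mm}
\mu_q(h)\,x=(h_{(1)}\rhd x)\,\mu_q(h_{(2)}).
\end{equation}
For $\xi\in(\C^\times)^I$, the formula $\mu^\xi(L_i)=\xi_i^{-1}\mu_q(L_i)$ defines another one.

Let $\delta\in O$ be the matrix coefficient of $\prod_i\det$. It is central and invariant. Choose $\nu\in\Z^I$ with $\nu\cdot v=1$, and grade $O$ by $\deg L_i=\nu_i$. Then $O=O_0[\delta^{\pm1}]$, and $O_0\simeq O/(\delta-1)$.

If $q$ has odd order $\ell>1$, then $O$ is finite and projective over a central copy of $\cO(G)$, in which $\delta^\ell=\prod_i\det$. The Hopf algebra $u$ is factorizable, and $\kappa$ identifies the fiber of $O$ at $1\in G$ with $u$; see \cite[\S3]{GJS}. Thus $O_0$ is projective over $\cO(G_1)$, and its fiber at $1$ is the Hopf algebra
\[
\ub=u/(\kappa(\delta)-1),\qquad \dim\ub=\ell^{\dim\bar G}.
\]
It is a direct factor of the algebra $u$. Every simple $\ub$-module extends to a $U$-module with weights in $\Lambda_0$: take any extension and twist it by a power of $\prod_i\det^{\ell\nu_i}$.

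\section{Koszul complexes for difference operators}\label{sec:D}

\subsection{The algebra $D$}

Jordan's algebra $D^+$ is a $U$-module algebra over $\C[q^{\pm1}]$. It is the braided tensor product of one algebra for each edge of $Q$. It is generated by the entries $x_1,\dots,x_N$ of one matrix for each arrow of the doubled quiver. The weight $\beta_j$ of $x_j$ is a difference of two basis vectors of $\Lambda$, and opposite arrows have opposite weights. We use the following results of \cite{J} and \cite[Theorem 1.4 and \S5]{GJS}.

\begin{enumerate}
\item[(D1)] The ordered monomials in the $x_j$ form a basis of $D^+$. At a root of unity, the pieces of the degree filtration have good filtrations.
\item[(D2)] A product of quantum determinants is an invariant element of $D^+$ that commutes with each $x_j$ up to a power of $q$. The localization $D$ at this element has a quantum moment map $\mu_q$.
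\item[(D3)] If $q$ has odd order $\ell>1$, then $D$ is finite over a central subalgebra $Z=\cO(\fr)$, on which $U$ acts through $G$. The map $\mu_q$ restricts to $\mu^*$ on $\cO(G)$. Over the preimage of the big cell of $G$, the algebra $D$ is Azumaya of rank $\ell^N$.
\end{enumerate}

The next lemma uses a standard kind of degeneration; compare \cite{BFR}.

\begin{lemma}\label{lem:pbw}
There are integers $w(x_j)$ with the following property. If monomials are ordered first by degree and then by total $w$, the associated graded algebra of $D^+$ is a skew polynomial ring in the $x_j$. The same holds for $O^+$.
\end{lemma}

\begin{proof}
A matrix entry has two indices, one at each end of its arrow. Up to constant terms, the defining relations exchange two matrices, with an $R$-matrix applied to each pair of ends that lie at a common vertex. The ends at a vertex can be ordered so that, for two different ends, the off-diagonal terms of the $R$-matrix transfer a positive root from the later end to the earlier one. Indeed, we order the edges as in the braided tensor product or in reverse, and we let the four ends of a loop and its opposite alternate.

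Let $w_1(x_j)$ be the sum, over the two ends, of the position of the end times the pairing of its weight with $\rho^\vee$. The off-diagonal terms just described lower $w_1$. Modulo lower terms, entries of different matrices therefore commute up to powers of $q$, and the entries $x_{ab}$ of one matrix satisfy the quantum matrix relations up to powers of $q$. The latter relations are $q$-commutation relations modulo terms that are lower for $w_2(x_{ab})=\pm ab$, with a suitable sign. Take $w=Kw_1+w_2$ with $K$ large. The associated graded algebra is then a quotient of a skew polynomial ring, and equals it by (D1). The algebra $O^+$ is generated by the matrices of loops, and the same argument applies.
\end{proof}

Consequently, over a field, $D$ is a Noetherian domain, and $O$, $O_0$ and the associated graded algebra of $D^+$ for the degree filtration have finite global dimension. Over a finitely generated commutative $\C[q^{\pm1}]$-domain $R$, the algebra $D_R$ is Noetherian, and every finitely generated $D_R$-module becomes $R$-free after inverting a nonzero element of $R$. For the last two statements, note that $D$ is a quotient of a skew extension of $D^+$ by one variable, and use leading monomials.

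By (D3), we have $\mu_q(\delta)^\ell=1$ at every root of unity of odd order $\ell>1$. So $\mu_q(\delta)$ is a scalar at all these values of $q$. Being a unit, it is therefore a power of $q$. We rescale each $\mu_q(L_i)$ by a power of $q^{\nu_i}$ so that $\mu_q(\delta)=1$. This does not affect (D3).

From here until Section \ref{sec:loc}, $q$ has odd order $\ell>1$. An \emph{iterated extension} always means a finite one, in the derived category of equivariant modules.

\begin{lemma}\label{lem:free}
Let $M$ be the quotient of $D^+$ or $O^+$ by a one-sided ideal that is stable under $B$ (resp.\ $U$). Suppose the associated graded ideal in Lemma \ref{lem:pbw} is generated by a subset of the variables, with span $E$. Then $M$ is an iterated extension of the free modules on $K_i[i]$, where $K_i$ is a $B$-module (resp.\ $U$-module) with the character of $\bigwedge^iE$.
\end{lemma}

\begin{proof}
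Pass to the Rees algebra and the Rees module $\tilde M$ for the degree filtration, which is equivariant. Over the skew polynomial ring, $\Tor_i$ of the graded module with the trivial module is $\bigwedge^iE$, placed in internal degree $i$. The differentials of the spectral sequence that computes $K_i=\Tor_i(\tilde M,\C)$ preserve internal degree and lower $i$. They therefore vanish.

For any graded equivariant complex that is bounded below in internal degree, the free module on its lowest internal degree maps to it. The cone has the same $\Tor$ groups in higher internal degrees and none in that degree. Iterating, we exhaust $\tilde M$. Now set the Rees parameter equal to $1$.
\end{proof}

\subsection{Parabolic Koszul complexes}

Let $f_1,\dots,f_k\in Z$ be homogeneous generators for the positive part of the ring of semi-invariants of weights $m\theta$, $m\geq0$. Note that a function of $G$-weight $m\theta$ has $U$-weight $\ell m\theta$. For an equivariant left $D$-module $M$, let $\Cech(M)$ be the \v{C}ech complex for the $f_i$. Define $\us M$ by the triangle $\us M\to M\to\Cech(M)$.

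For a coweight $\sigma$, put $S_\sigma=\{j:\sigma(\beta_j)>0\}$, and write $\beta_S=\sum_{j\in S}\beta_j$. If $\sigma$ is dominant, the right ideal $J_\sigma=\sum_{j\in S_\sigma}x_jD$ is stable under $B$. For a complex $M$ of equivariant left $D$-modules we thus obtain a complex of $B$-modules
\[
K_\sigma(M)=(D/J_\sigma)\otimes^L_DM .
\]

\begin{prop}\label{prop:koszul}
Let $\sigma$ be dominant.
\begin{enumerate}
\item Every weight $\lambda$ of $D/J_\sigma$ satisfies $\sigma(\lambda)\le0$.
\item $K_\sigma(M)$ is an iterated extension of the complexes $\beta_S\otimes M[|S|]$, one for each $S\subseteq S_\sigma$.
\item If $\sigma(\theta)>0$ and some $f_i$ acts invertibly on $M$, then $K_\sigma(M)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $J^+=\sum_{j\in S_\sigma}x_jD^+$. A monomial of positive $\sigma$-weight contains some $x_j$ with $j\in S_\sigma$. We may move this factor to the left, at the cost of lower terms of the same weight. By induction, every element of positive $\sigma$-weight is a sum of terms $x_jy_j$, with $j\in S_\sigma$, none of which is higher than the element itself.

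Apply this to the lower-order elements $x_kx_j-q^cx_jx_k$, for $j,k\in S_\sigma$. It shows that the relations among the symbols of the generators of $J^+$ lift to $D^+$. So the associated graded ideal of $J^+$ is generated by these symbols. Statement (1) follows, because $D$ is obtained by inverting an element of weight zero. Statement (2) follows from Lemma \ref{lem:free}, since $B$-modules are filtered by characters. If $\sigma(\theta)>0$, then $f_i\in J_\sigma$ by (1). As $f_i$ is central, it annihilates $D/J_\sigma$, which gives (3).
\end{proof}

\subsection{Reduction of weights}

Let $\nabla=\sum[-\frac12,\frac12]\beta_j$, where we sum over the entries of the arrows of $Q$ itself. Since $Q$ is connected, this zonotope has full dimension in $\Lambda_0\otimes\mathbb R$. Put
\[
\eta(\sigma)=\sum_{j\in S_\sigma}\sigma(\beta_j),\qquad \eta_\g(\sigma)=\sum_{\alpha\text{ a root},\ \sigma(\alpha)>0}\sigma(\alpha).
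\]
Both functions are invariant under $\Sy$ and under $\sigma\mapsto-\sigma$. The maximum of $\sigma$ on $\nabla$ is $\eta(\sigma)/2$.

The span of the normal cone of a proper face of $\nabla$ contains an indicator function. So for each proper face we can fix a coweight $\sigma$ in the relative interior of its normal cone with $\sigma(\theta)\ne0$. Let $\Sigma$ be the finite set of dominant coweights that are positive on $\theta$ and conjugate to some $\pm\sigma$. It does not depend on $\ell$. Write
\[
k(\tau,M)=\HH(U,L(\tau)\otimes M).
\]

\begin{prop}\label{prop:descent}
Let $t\geq0$, $r>1$ and $\tau\in-t\theta+r\nabla$. For a bounded complex $M$ of equivariant left $D$-modules, $k(\tau,M)$ is obtained by finitely many shifts and cones from
\begin{enumerate}
\item complexes $k(\tau',M)$ with $\tau'\in-t\theta+\nabla$, and
\item complexes $\HH(B,\lambda\otimes K_\sigma(M))$ with $\sigma\in\Sigma$ and
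\[
\sigma(\lambda)\le-t\sigma(\theta)+(\tfrac r2-1)\eta(\sigma)+\tfrac12\eta_\g(\sigma).
\]
\end{enumerate}
The sequence of operations does not depend on $M$.
\end{prop}

\begin{proof}
Let $r(\tau)$ be the least number such that $\tau+t\theta\in r(\tau)\nabla$. Consider expressions $\tau+t\theta=\sum c_j\beta_j$ as in the definition of $\nabla$, with $|c_j|\le r(\tau)/2$. Let $s(\tau)$ be the least possible number of coefficients of absolute value $r(\tau)/2$. We induct on the triple $(r(\tau),s(\tau),|\tau|)$, ordered lexicographically. The triple is $\Sy$-invariant. By averaging expressions, we see that it is strictly smaller at any point of the convex hull of $\Sy\tau$ outside $\Sy\tau$.

We may assume that $\tau$ is regular and $r(\tau)>1$. Let $\sigma$ be the coweight chosen for the face that contains $(\tau+t\theta)/r(\tau)$ in its relative interior. In every expression, the vectors $\beta_j$ with $j\in S_\sigma$ have coefficient $r(\tau)/2$. In some expression, no other coefficient is extreme. Since $|r(\tau)/2-1|<r(\tau)/2$, the triple of $\tau-\beta_S$ is smaller than that of $\tau$ for every nonempty $S\subseteq S_\sigma$.

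Choose $\sigma'=\pm\sigma$ with $\sigma'(\theta)>0$. After conjugating $\tau$ and $\sigma$, we may assume $\sigma'\in\Sigma$. Put $\tau_0=\tau-\beta_{S_\sigma}$ if $\sigma'=\sigma$, and $\tau_0=\tau$ otherwise. In either case, the weights $\tau_0+\beta_S$ for $S\subseteq S_{\sigma'}$ are the weights $\tau-\beta_S$ for $S\subseteq S_\sigma$.

Let $\lambda=\tau_0+\rho$. By Proposition \ref{prop:koszul}(2), (Q1) and (Q2), the complex $\HH(B,\lambda\otimes K_{\sigma'}(M))$ is an iterated extension of shifts of complexes $k(\tau',M)$. Exactly one of them is $k(\tau,M)$, and all the others have smaller triple. Finally, $\sigma'(\rho)=\eta_\g(\sigma)/2$, while $\sigma'(\tau_0+t\theta)$ equals $(r(\tau)/2-1)\eta(\sigma)$ or $-r(\tau)\eta(\sigma)/2$. Both values are at most $(r/2-1)\eta(\sigma)$.
\end{proof}

\begin{theorem}\label{thm:vanishing}
Suppose that $r>1$ and $t_0\ge0$ satisfy
\begin{equation}\label{eq:star}
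(\tfrac r2-1)\eta(\sigma)+\tfrac12\eta_\g(\sigma)<t_0\,\sigma(\theta)\qquad\text{for all }\sigma\in\Sigma.
\end{equation}
Then $k(\tau,\us D)=0$ for all $\tau\in-t\theta+r\nabla$ and all $t\ge t_0$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:koszul}(3), we have $K_\sigma(\us D)=D/J_\sigma$ for $\sigma\in\Sigma$. For $t\geq t_0$, the complexes in Proposition \ref{prop:descent}(2) therefore vanish, by (Q1), Proposition \ref{prop:koszul}(1) and \eqref{eq:star}. So vanishing on $-t\theta+\nabla$ implies vanishing on $-t\theta+r\nabla$. There is an $\varepsilon>0$ such that $-t\theta+\nabla\subseteq-t'\theta+r\nabla$ whenever $|t'-t|\le\varepsilon$. It is thus enough to treat $t=\ell m$ for all large integers $m$.

We must show that $\HH(U,\theta^{-\ell m}\otimes W\otimes\us D)=0$ for a fixed finite-dimensional $W$ and $m\gg0$. By (Q3), we may assume that $W$ has a good filtration. Each term of $\us D$ is a filtered colimit of twists of $D^+$ by characters. So by (D1) and (Q3), all terms of $\theta^{-\ell m}\otimes W\otimes\us D$ are $U$-acyclic. Their invariants compute the degree $m$ part of the local cohomology, along $(f_1,\dots,f_k)$, of
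\[
\bigoplus_{m\ge0}(\theta^{-\ell m}\otimes W\otimes D)^U .
\]
This module is finitely generated over the ring of semi-invariants, by Hilbert's theorem for the equivariant $Z$-module $(W\otimes D)^u$. Serre's vanishing theorem completes the proof.
\end{proof}

\section{The Azumaya algebra on the multiplicative quiver variety}\label{sec:azumaya}

\subsection{Hamiltonian reduction}

Fix $\xi\in\Xi$, so that $\mu^\xi(\delta)=1$. Define $Y$, $\M$ and $\M_0$ using $z=\xi^\ell$.

\begin{definition}
A $U$-equivariant left $D$-module with weights in $\Lambda_0$ is \emph{strongly equivariant} if $\mu^\xi(h)$ and $\kappa(h)$ act in the same way for all $h\in O$. For a finite-dimensional $U$-module $W$ with weights in $\Lambda_0$, let $P(W)$ be the largest strongly equivariant quotient of $D\otimes W$.
\end{definition}

For strongly equivariant $M$, we have $\Hom(P(W),M)=\Hom_U(W,M)$. By \eqref{eq:mm}, the module $P=P(\C)$ is $D/D\mu^\xi(\ker\epsilon)$. The quantized multiplicative quiver variety is the algebra
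\[
A=P^U=\End(P)^{\mathrm{op}}.
\]
These definitions make sense over any algebra over $\C[q^{\pm1}]\otimes\cO(\Xi)$, and $P(W)$ commutes with base change.

At our root of unity, strongly equivariant modules are annihilated by the ideal of $Y$. Let $\M_f\subseteq\M$ be the affine open set defined by a product $f$ of some of the $f_i$. The sheaf $\cA$ is given by $\cA(\M_f)=P[f^{-1}]^U$.

\subsection{The Azumaya property}

For $y\in Y$, write the fiber of $D$ as $D_y=\End(V)$. The map $\mu^\xi$ makes $V$ a $\ub$-module. By \eqref{eq:mm}, we have $D_y=V\otimes V^*$ as $u$-modules.

\begin{lemma}\label{lem:flat}
If $\mu$ is flat at $y$, then $D\otimes^L_{O_0}\C=P$ near $y$. If $\mu$ is smooth at $y$, then $V$ is projective over $\ub$.
\end{lemma}

\begin{proof}
Let $D'$ be the localization of $D$ at $y$, and $\m\subset\cO(G_1)$ the ideal of $1$. Both $D'$ and $O_0$ are flat over $\cO(G_1)$, so $D'\otimes^L_{O_0}\ub=D'/\m D'$. Since $O_0$ has finite global dimension, this $\ub$-module has finite flat dimension. It is therefore flat, because $\ub$ is self-injective. The first claim follows. If $\mu$ is smooth at $y$, then $D_y$ is the quotient of $D'/\m D'$ by a central regular sequence. It again has finite flat dimension over $\ub$, so it is projective. The argument applies on either side, and $V$ is a summand of the left module $D_y$.
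\end{proof}

The fibers of $\cA$ are known to be of the form $\End(V^u)$; see \cite{GJS,VV}. We need the following more precise statement, which in particular shows that they are nonzero.

\begin{prop}\label{prop:Vfree}
If $y\in Y^s$, then $V$ is a free $\ub$-module.
\end{prop}

\begin{proof}
By Lemma \ref{lem:flat}, the formula $\phi(W)=\dim(W\otimes V)^u$ defines a linear functional on the complexified Grothendieck ring $\C[\Lambda_0]^\Sy$. Extend it to $\C[\Lambda_0]$ by letting $\phi(e^\lambda)$ be the value of $\phi$ on the Euler characteristic of $\RInd_B^U\lambda$.

Let $M=\Ind_u^UV$. The $u$-equivariant homomorphism $D\to D_y$ induces $D\to\Ind_u^UD_y$, which makes $M$ an equivariant $D$-module. The center $Z$ acts through restriction to the orbit of $y$, so some $f_i$ acts invertibly. Moreover, $\HH(U,W\otimes M)=(W\otimes V)^u$. Put $p_\sigma=\prod_{j\in S_\sigma}(1-e^{\beta_j})$. Proposition \ref{prop:koszul} and (Q1) now give
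\[
\phi(e^\lambda p_\sigma)=0\qquad\text{for all $\lambda\in\Lambda_0$ and all dominant $\sigma$ with $\sigma(\theta)>0$.}
\]
As $\phi(e^{\tau+\rho})$ is alternating in $\tau$, the same holds without assuming that $\sigma$ is dominant.

Let $g\neq1$ be a point of the maximal torus of $\bar G$. Consider the indicator function of the coordinates in one eigenspace of $g$, and let $\sigma$ be this function or its negative, whichever is positive on $\theta$. Then $p_\sigma(g)\ne0$. So the $p_\sigma$ have no common zero except $1$, and $\phi$ vanishes on $\mathfrak n^b$ for some $b$. Here $\mathfrak n\subset\C[\Lambda_0]^\Sy$ is the ideal of classes of dimension zero.

Frobenius pullbacks are trivial over $u$. Hence $\phi$ also vanishes on the ideal generated by $\psi(\mathfrak n)$, where $\psi(e^\lambda)=e^{\ell\lambda}$. In exponential coordinates $\psi$ is a dilation, so it induces an automorphism of $\C[\Lambda_0]^\Sy/\mathfrak n^b$. Therefore $\phi(\mathfrak n)=0$, that is, $\phi(W)=\dim W\cdot\dim V^u$.

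Taking $W$ to be simple over $\ub$, we find that each indecomposable injective occurs in $V$ exactly $\dim V^u$ times as often as in $\ub$.
\end{proof}

\begin{theorem}\label{thm:azumaya}
The sheaf $\cA$ is an Azumaya algebra of rank $\ell^{\dim\M}$. The functor $M\mapsto M^U$ is an equivalence from strongly equivariant $D[f^{-1}]$-modules to $\cA(\M_f)$-modules. For such $M$ and any finite-dimensional $W$, the module $W\otimes M$ is $U$-acyclic. If $M\ne0$, then $\Hom_U(\chi,M)\ne0$ for every character $\chi\in\Lambda_0$ of $G$.
\end{theorem}

\begin{proof}
\'Etale locally on $Y$, write $D|_Y=\mathcal End(\cV)$. On $Y^s$, the bundle $\cV$ is locally free over $\ub\otimes\cO$, by Proposition \ref{prop:Vfree}. Its rank over this algebra is $\ell^{N/2-\dim\bar G}=\ell^{\dim\M/2}$. A $D|_Y$-module has the form $\cV\otimes\mathcal F$. If it is strongly equivariant, then $u$ acts through $\cV$, and the $u$-invariants are $\cV^u\otimes\mathcal F$. Also $P=\cV\otimes(\cV^u)^*$, so $P^u=\mathcal End(\cV^u)$.

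Thus, on $Y^s$, the functor $M\mapsto M^u$ is a Morita equivalence with inverse $P\otimes_{P^u}-$. Both functors are compatible with the action of $U$, which on $u$-invariants factors through $\bar G$. The first two claims follow by descent along the torsor $Y^s\to\M$. For the others, use (Q4), the local projectivity of $W\otimes\cV$ over $u$, and the fact that $(\chi^{-1}\otimes\cV)^u$ has positive rank.
\end{proof}

An $\cA$-module $\cN$ therefore determines strongly equivariant modules $M_f$, and their \v{C}ech complex $\Cech(\cN)$. We have $\Cech(\cA)=\Cech(P)$. Let $\cN_W$ be the sheaf with sections $\Hom(P(W),M_f)$ on $\M_f$. It is functorial in $P(W)$, and
\begin{equation}\label{eq:cech}
\HH(U,W^*\otimes\Cech(\cN))=R\Gamma(\M,\cN_W),\qquad \cN_{\theta^{\ell m}}=\cN(m).
\end{equation}

\subsection{A formal splitting}

\begin{theorem}\label{thm:split}
For every $x\in\M_0$, the pullback of $\cA$ to $\M\times_{\M_0}\Spec\widehat\cO_{\M_0,x}$ is split.
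\end{theorem}

\begin{proof}
Let $T$ be a finite-dimensional $U$-module, with weights in $\Lambda_0$, that is a projective generator for $\ub$. For instance, tensor $\mathrm{St}\otimes\mathrm{St}^*$ with a sum of extensions of all simple $\ub$-modules. \'Etale locally on all of $Y$, we have $P(T)=\cV\otimes(\cV^*\otimes T)_u$, and the second factor is locally free of positive rank. Hence $\cA'=\mathcal End_D(P(T))$ is an Azumaya algebra on $Y$. It carries an action of $U$, and $u$ acts trivially by strong equivariance. So $\cA'$ is $\bar G$-equivariant. On $Y^s$, the bimodule $\mathcal Hom_D(P,P(T))$ is an equivariant Morita equivalence between $\cA'$ and $(P^u)^{\mathrm{op}}$. It suffices to split $\cA'$ equivariantly over $\widehat\cO_{\M_0,x}$.

Let $y$ lie in the closed orbit over $x$. It is a semisimple representation, say with multiplicities $n_j$, and its stabilizer in $\bar G$ is $H=(\prod\GL(n_j))/\C^\times$. The $n_j$ are coprime because $v$ is indivisible. So the derived group of $H$ is simply connected, and $\cA'_y=\End(E)$ for a linear representation $E$ of $H$. Choose a representation $E'$ of $\bar G$ with $(E\otimes E')^H\ne0$. Then $\cA'_y\otimes\End(E')$ contains an $H$-invariant idempotent of rank one.

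The algebra $(\cA'(Y)\otimes\End E')^G$ is finite over $\cO(\M_0)$, and it surjects onto $(\cA'_y\otimes\End E')^H$. The idempotent therefore lifts to its completion at $x$. The lift has rank one everywhere, since every nonempty closed invariant subset of $Y\times_{\M_0}\Spec\widehat\cO_{\M_0,x}$ contains $y$. This splits $\cA'\otimes\End(E')$ equivariantly, as required.
\end{proof}

\subsection{Global sections}

Let $(\ ,\ )$ be the symmetrized Euler form of $Q$, and $p(a)=1-\frac12(a,a)$. Crawley-Boevey's condition \cite{CB} requires that $p(v)\geq\sum p(a_i)$ for every decomposition of $v$ into nonzero dimension vectors $a_i$. It implies both of the following statements:
\begin{equation}\label{eq:F}
\text{$\mu$ is flat along $Y$},\qquad (a,v-a)<0\ \text{ for all }0<a<v.
\end{equation}
The first follows from the dimension estimates of \cite[\S7]{CBS}; see also \cite{ST}. The second is the case of a decomposition into two parts.

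\begin{theorem}\label{thm:sections}
Assume \eqref{eq:F} and $\ell\ge3\max_iv_i$. Then $R\Gamma(\M,\cA)=A$. The functor $R\Gamma:D^b(\cA\dmod)\to D^b(A\dmod)$ is an equivalence if and only if $A$ has finite global dimension.
\end{theorem}

\begin{proof}
If $\sigma$ is the indicator function of a set of coordinates of dimension vector $a$, then $\eta(\sigma)-2\eta_\g(\sigma)=-(a,v-a)$. Any nonzero coweight is a positive combination of indicator functions of nested sets, and both $\eta$ and $\eta_\g$ are additive on such combinations. Hence $2\eta_\g(\sigma)<\eta(\sigma)$ for all $\sigma\neq0$, and \eqref{eq:star} holds with $r=3/2$ and $t_0=0$.

Since $O=O_0[\delta^{\pm1}]$ and $\delta-1$ acts by zero on $D$, Lemma \ref{lem:flat} gives
\[
D\otimes^L_{O^+}\C=D\otimes_O^L\C=P\oplus P[1].
\]
By Lemma \ref{lem:free}, this complex is an iterated extension of the $D\otimes K_i[i]$, where $K_i$ has the character of $\bigwedge^i\g$. Let $\lambda$ be the highest weight of a composition factor of $K_i$. For every $\sigma$, we have $\sigma(\lambda+\rho)\le\frac32\eta_\g(\sigma)\leq\frac34\eta(\sigma)$. So $\lambda+\rho\in\frac32\nabla$, and Theorem \ref{thm:vanishing} yields $\HH(U,\us P)=0$.

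We also have $\langle\lambda+\rho,\alpha^\vee\rangle\le3(\max_iv_i-1)\le\ell$. Thus each $D\otimes K_i$ is $U$-acyclic, and so is $P$. Now \eqref{eq:cech} gives $A=\HH(U,P)=R\Gamma(\M,\cA)$.

An equivalence forces finite global dimension, because $\M$ is smooth. The converse is the criterion of Bezrukavnikov and Kaledin \cite{BeKa}, in the form \cite[Proposition 4.5.3]{BFG}, applied to each component of $\M$. It states that $R\Gamma$ is an equivalence for any Azumaya algebra with no higher cohomology and with global sections of finite global dimension, on a smooth connected variety that has trivial canonical bundle and is proper over an affine variety.
\end{proof}

\section{A localization theorem}\label{sec:loc}

\subsection{Specialization}

We now allow $s=(q,\xi)$ to vary in $\C^\times\times\Xi$. A point $s$ is called \emph{torsion of order $\ell$} if $q$ has odd order $\ell>1$; no condition is imposed on $\xi$.

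\begin{lemma}\label{lem:spec}
Let $X\subseteq\C^\times\times\Xi$ be an irreducible closed subvariety on which $q$ is not constant, with function field $F$. Let $M_F$ be a finitely generated strongly equivariant $D_F$-module, and $\chi\in\Lambda_0$ a character. There are a dense open set $\Spec R\subseteq X$ and an $R$-form $M_R$ of $M_F$ such that, at all torsion points $s\in\Spec R$ of sufficiently large order:
\begin{enumerate}
\item $M_s$ is strongly equivariant, and it is nonzero if $M_F$ is;
\item $M_s$ has a finite resolution by modules $D\otimes W_i$, where the $W_i$ are sums of Weyl modules whose highest weights do not depend on $s$;
\item $\Hom_U(\chi,M_s)=0$ if $\Hom_U(\chi,M_F)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a finitely generated equivariant $D_F^+$-submodule that generates $M_F$, and filter it by degree. Its associated graded module has a finite minimal free resolution. By semisimplicity, this resolution is equivariant and lifts equivariantly. After localizing, we obtain a finite resolution $D_F\otimes W_\bullet\to M_F$.

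The complex is defined over a suitable $R$. By the consequences of Lemma \ref{lem:pbw}, we may shrink $\Spec R$ so that it is a resolution of an $R$-free module $M_R$. This proves (1) and (2).

For (3), take $\ell$ so large that the $W_i$ have good filtrations at $s$. Replace $R$ by its local ring at $s$, and put $C_\bullet=\Hom_U(\chi,D_R\otimes W_\bullet)$. On each piece of the degree filtration of $D^+$, the space of semi-invariants has the same dimension at $s$ as for generic $q$, by (D1) and (Q3). Hence each $C_i$ is flat over $R$ and commutes with base change.

At each prime $\p$ of $R$, the parameter $q$ is either transcendental or equal to $q(s)$. So the modules $\chi^{-1}\otimes D\otimes W_i$ are $U$-acyclic over the residue field $k(\p)$. It follows that $C_\bullet\otimes k(\p)$ has homology only in degree zero, equal to $\Hom_U(\chi,M_{k(\p)})$. By Noetherian induction on the primes, $C_\bullet\otimes E$ has homology only in degree zero for every $R$-module $E$. Thus $H_0(C_\bullet)$ is flat. If it vanishes over $F$, then it is zero, and so is its fiber at $s$.
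\end{proof}

\subsection{Walls}

By a \emph{wall equation} we mean a function $\xi^{da}-q^m$, with $0<a<v$, $d\ge1$ and $m\in\Z$.

\begin{lemma}\label{lem:wall}
In Lemma \ref{lem:spec}, suppose that $M_F\ne0$ and $\Hom_U(\chi,M_F)=0$. Then some wall equation vanishes on $X$.
\end{lemma}

\begin{proof}
Let $s\in\Spec R$ be torsion of large order $\ell$. We claim that $\xi(s)^{\ell a}=1$ for some $0<a<v$. Otherwise $Y=Y^s$ and $\M$ is affine, by \eqref{eq:generic}. The last statement of Theorem \ref{thm:azumaya} would then give $\Hom_U(\chi,M_s)\neq0$, contrary to Lemma \ref{lem:spec}.

Consider the maps $(q,\xi^a):\Spec R\to(\C^\times)^2$. Shrink $\Spec R$ so that those which are dominant are flat. For these $a$, the function $\xi^a$ is non-constant on every component of every fiber of $q$. So the claim, applied at a general point of such a fiber, produces an $a$ for which the map is not dominant.

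There are infinitely many $\ell$ and finitely many $a$. Hence, for some $a$, the closure of the image is an irreducible curve containing infinitely many points whose coordinates are both roots of unity. By Lang's theorem \cite{La}, such a curve is a translate of a subtorus by a point of finite order. As $q$ is not constant on it, some wall equation vanishes on it.
\end{proof}

\begin{prop}\label{prop:summand}
Let $W$ be a Weyl module and $\chi$ a character, both with weights in $\Lambda_0$. There is a constant $C$ such that, if $\ell>C$ and $\xi$ is $C$-regular, then $P(W)$ is a direct summand of a finite sum of copies of $P(\chi)$.
\end{prop}

\begin{proof}
We first work over $S=\C(q)\otimes\cO(\Xi)$. Since $D_S$ is Noetherian, there is a map $P(\chi)^{\oplus n}\to P(W)$ whose image contains all semi-invariants of weight $\chi$. By semisimplicity, no subquotient of the cokernel $M$ has such semi-invariants.

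The module $M$ has a finite filtration by equivariant submodules in which each subquotient is a nonzero torsion-free module over $S/\p$, for some prime $\p$. To construct it, repeatedly choose a nonzero equivariant submodule whose annihilator in $S$ is maximal among such annihilators. By Lemma \ref{lem:wall}, each of these primes contains a wall equation. So $M$ is annihilated by a product $g$ of wall equations.

Over $S[g^{-1}]$ our map is surjective. It splits, because $\Hom(P(W),-)=\Hom_U(W,-)$ is exact. The map and its section are determined by finitely many elements and relations. They are therefore defined over $\C[q^{\pm1}]\otimes\cO(\Xi)$ after inverting $g$ and a nonzero polynomial in $q$. We can specialize them at any point where neither vanishes.
\end{proof}

\subsection{The derived equivalence}

We write $\cA\dmod$ for coherent $\cA$-modules, and $A\dmod$ for finitely generated $A$-modules. Let $\mathcal L=\cA\otimes^L_A-$.

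\begin{theorem}\label{thm:loc}
There is a constant $C=C(Q,v,\theta)$ with the following property. Suppose that $q$ has odd order $\ell>C$ and that $\xi$ is $C$-regular. Then $R\Gamma(\M,\cA)=A$, the algebra $A$ has finite global dimension, and $R\Gamma$ and $\mathcal L$ are inverse equivalences between $D^b(\cA\dmod)$ and $D^b(A\dmod)$.
\end{theorem}

\begin{proof}
\emph{Choice of $C$.} Apply Lemma \ref{lem:spec}(2) to $P$, and use Noetherian induction on $\C^\times\times\Xi$, discarding finitely many values of $q$. We obtain a finite set $\Omega$ of dominant weights such that, for all large $\ell$ and all $\xi$, the module $P$ has a finite resolution by modules $D\otimes W_i$. Here each $W_i$ is a sum of Weyl modules with highest weights in $\Omega$.

Choose $r>1$ with $\Omega+\rho\subseteq r\nabla$, and an integer $t_0$ satisfying \eqref{eq:star}. These choices do not depend on $\ell$. Now take $C$ large enough that the following hold for $\ell>C$ and $C$-regular $\xi$:
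\begin{enumerate}
\item[(a)] the resolution above exists, and the Weyl modules with highest weight in $\Omega$ or in $\nabla-\rho$ are simple and have good filtrations;
\item[(b)] $P$ is a summand of a sum of copies of $P(\theta^{t_0})$;
\item[(c)] for each of the finitely many $\tau\in\nabla$, the module $P(L(\tau)^*)$ is a summand of a sum of copies of $P$.
\end{enumerate}
This is possible by (Q3) and Proposition \ref{prop:summand}, since $L(\tau)^*=L(-\tau)$.

\emph{Vanishing.} By (a) and Theorem \ref{thm:vanishing}, we have $\HH(U,\theta^{-t_0}\otimes\us P)=0$. By (a), the module $\theta^{-t_0}\otimes P$ is $U$-acyclic. So \eqref{eq:cech} shows that
\[
\Hom(P(W),P)\longrightarrow R\Gamma(\M,\cA_W)
\]
is an isomorphism for $W=\theta^{t_0}$. This map is functorial in $P(W)$. By (b), it is also an isomorphism for $W=\C$. Thus $R\Gamma(\M,\cA)=A$, and $R\Gamma\circ\mathcal L$ is the identity on $D^-(A\dmod)$.

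\emph{Generation.} Suppose that $\cN\in D^-(\cA\dmod)$ satisfies $R\Gamma(\cN)=0$. Let $\cN_b$ be the truncation of $\cN$ to degrees at least $-b$, and put $M_b=\Cech(\cN_b)$. The complex $R\Gamma(\cN_b)$ lies in degrees at most $\dim\M-b$. By (c) and \eqref{eq:cech}, so does $k(\tau,M_b)$ for every $\tau\in\nabla$.

By Proposition \ref{prop:koszul}(3), we have $K_\sigma(M_b)=0$ for all $\sigma\in\Sigma$. Apply Proposition \ref{prop:descent} with $t=0$ and $L(\tau)=\theta^{-\ell m}$. It shows that $R\Gamma(\cN_b(m))$ lies in degrees at most $c(m)-b$, where $c(m)$ does not depend on $b$. Letting $b$ grow, we find $R\Gamma(\cN(m))=0$ for every $m$. Since $\cO(1)$ is ample, the top cohomology sheaf of $\cN$ vanishes, so $\cN=0$.

Applying this to the cone of the counit, we see that $R\Gamma$ and $\mathcal L$ are inverse equivalences of the bounded above derived categories.

\emph{Boundedness.} Let $E$ be a finitely generated $A$-module, and $\cN=\mathcal LE$. For $b>\dim\M$, the complex $R\Gamma(\tau^{<-b}\cN)$ lies in negative degrees, so its map to $E$ is zero. By the equivalence, the map $\tau^{<-b}\cN\to\cN$ is zero. Hence $\cN$ lies in degrees $[-\dim\M-1,0]$, and the equivalence restricts to bounded derived categories. Since $\M$ is smooth and $\cA$ is Azumaya, the Ext groups between such complexes vanish above a fixed degree. So $A$ has finite global dimension.
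\end{proof}

\subsection{Simple modules}

The following is the analogue of the count of simple modules in \cite{BMR}.

\begin{theorem}\label{thm:count}
Under the hypotheses of Theorem \ref{thm:loc}, let $x\in\M_0$. The fiber $\pi^{-1}(x)$ has no odd cohomology with complex coefficients, and the number of simple $A$-modules with central character $x$ is $\dim H^*(\pi^{-1}(x),\C)$.
\end{theorem}

\begin{proof}
Choose generators for the ideal of $x$. Let $K$ be their Koszul dg algebra over $\cO(\M_0)$, and $\M'$ their derived zero locus in $\M$. By Theorems \ref{thm:split} and \ref{thm:loc}, a splitting bundle for $\cA$ over the completion at $x$ is a tilting generator. By base change, its pullback to $\M'$ is a compact generator with derived endomorphism algebra $A\otimes_{\cO(\M_0)}K$. So $\M'$ and $A\otimes_{\cO(\M_0)}K$ have the same periodic cyclic homology.

Periodic cyclic homology satisfies Zariski descent \cite{Ke}. It is unchanged by a map of connective dg algebras that is surjective on $H_0$ with nilpotent kernel \cite{Go}. For $A\otimes_{\cO(\M_0)}K$, it therefore agrees with that of the semisimple quotient of the fiber of $A$ at $x$. This is even, with one basis vector for each simple module. For $\M'$, it agrees with that of the reduced scheme $\pi^{-1}(x)$. This is the two-periodic singular cohomology of $\pi^{-1}(x)$, by the theorem of Feigin and Tsygan; see \cite{We}.
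\end{proof}

Recall that the Kac polynomial $\mathsf a_{Q,v}$ counts absolutely indecomposable representations of $Q$ of dimension $v$ over finite fields.

\begin{cor}\label{cor:kac}
Under the hypotheses of Theorem \ref{thm:loc}, suppose that $Q$ has no loops and $\xi^\ell=1$. Then $A$ has exactly $\mathsf a_{Q,v}(1)$ simple modules whose central character is the zero representation.
\end{cor}

\begin{proof}
By \cite[Theorem 1.1]{Ya}, the fiber $\pi^{-1}(0)$ is homeomorphic to the central fiber of the Nakajima quiver variety with the same $(Q,v,\theta)$. That fiber has the same cohomology as the quiver variety, whose even Betti numbers are the coefficients of $\mathsf a_{Q,v}$ by \cite{CBV}.
\end{proof}

\begin{example}
Let $Q$ be the affine $D_4$ quiver and $v$ its minimal imaginary root. For $\xi^\ell=1$, the map $\pi$ resolves a $D_4$ singularity at the origin, and $\mathsf a_{Q,v}(t)=t+4$. So there are five simple modules over the origin.
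\end{example}

\begin{rmk}
Two comments on the set of parameters are in order.
\begin{enumerate}
\item For $0<a<v$, the character $\xi\mapsto\xi^a$ of $\Xi$ is nontrivial, because $v$ is indivisible. Each wall therefore contains a proportion $O(1/\ell)$ of the $\ell$-th roots of a given classical parameter, as claimed in the introduction.
\item The constant $C$ is ineffective because Lemma \ref{lem:spec} and Proposition \ref{prop:summand} rely on Noetherianity. It would be interesting to find the minimal set of walls. The corresponding problem for additive quiver varieties is discussed in \cite{Lo}.
\end{enumerate}
\end{rmk}

\begin{thebibliography}{BaKr}

\bibitem[An]{An} H.~H.~Andersen. The strong linkage principle for quantum groups at roots of 1. \emph{J. Algebra} 260 (2003), 2--15.

\bibitem[APW]{APW} H.~H.~Andersen, P.~Polo, K.~Wen. Representations of quantum algebras. \emph{Invent. Math.} 104 (1991), 1--59.

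\bibitem[BaKr]{BaKr} E.~Backelin, K.~Kremnitzer. Localization for quantum groups at a root of unity. \emph{J. Amer. Math. Soc.} 21 (2008), 1001--1018.

\bibitem[BFR]{BFR} S.~Baseilhac, M.~Faitg, P.~Roche. Unrestricted quantum moduli algebras, III: surfaces of arbitrary genus and skein algebras. Preprint, 2023.

\bibitem[BFG]{BFG} R.~Bezrukavnikov, M.~Finkelberg, V.~Ginzburg. Cherednik algebras and Hilbert schemes in characteristic $p$. \emph{Represent. Theory} 10 (2006), 254--298. Numbering as in arXiv:math/0312474.

\bibitem[BeKa]{BeKa} R.~Bezrukavnikov, D.~Kaledin. McKay equivalence for symplectic resolutions of quotient singularities. \emph{Proc. Steklov Inst. Math.} 246 (2004), 13--33.

\bibitem[BMR]{BMR} R.~Bezrukavnikov, I.~Mirkovi\'c, D.~Rumynin. Localization of modules for a semisimple Lie algebra in prime characteristic. \emph{Ann. of Math.} 167 (2008), 945--991.

\bibitem[Co]{Co} N.~Cooney. Quantum multiplicative hypertoric varieties and localization. arXiv:1602.01045.

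\bibitem[CB]{CB} W.~Crawley-Boevey. Geometry of the moment map for representations of quivers. \emph{Compositio Math.} 126 (2001), 257--293.

\bibitem[CBS]{CBS} W.~Crawley-Boevey, P.~Shaw. Multiplicative preprojective algebras, middle convolution and the Deligne--Simpson problem. \emph{Adv. Math.} 201 (2006), 180--208.

\bibitem[CBV]{CBV} W.~Crawley-Boevey, M.~Van den Bergh. Absolutely indecomposable representations and Kac--Moody Lie algebras. \emph{Invent. Math.} 155 (2004), 537--559.

\bibitem[Do]{Do} S.~Donkin. \emph{The $q$-Schur Algebra}. Cambridge University Press, 1998.

\bibitem[Ga]{Ga} I.~Ganev. Quantizations of multiplicative hypertoric varieties at a root of unity. arXiv:1412.7211.

\bibitem[GJS]{GJS} I.~Ganev, D.~Jordan, P.~Safronov. The quantum Frobenius for character varieties and multiplicative quiver varieties. arXiv:1901.11450.

\bibitem[Go]{Go} T.~Goodwillie. Cyclic homology, derivations, and the free loopspace. \emph{Topology} 24 (1985), 187--215.

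\bibitem[HS]{HS} D.~Halpern-Leistner, S.~Sam. Combinatorial constructions of derived equivalences. \emph{J. Amer. Math. Soc.} 33 (2020), 735--773.

\bibitem[J]{J} D.~Jordan. Quantized multiplicative quiver varieties. \emph{Adv. Math.} 250 (2014), 420--466.

\bibitem[Ka]{Ka} D.~Kaledin. Derived equivalences by quantization. \emph{Geom. Funct. Anal.} 17 (2008), 1968--2004.

\bibitem[Ke]{Ke} B.~Keller. On the cyclic homology of ringed spaces and schemes. \emph{Doc. Math.} 3 (1998), 231--259.

\bibitem[La]{La} S.~Lang. Division points on curves. \emph{Ann. Mat. Pura Appl.} 70 (1965), 229--234.

\bibitem[Lo]{Lo} I.~Losev. Localization theorems for quantized symplectic resolutions. arXiv:2103.11193.

\bibitem[MN]{MN} K.~McGerty, T.~Nevins. Derived equivalence for quantum symplectic resolutions. \emph{Selecta Math.} 20 (2014), 675--717.

\bibitem[Pa]{Pa} J.~Paradowski. Filtrations of modules over the quantum algebra. \emph{Proc. Sympos. Pure Math.} 56, Part 2 (1994), 93--108.

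\bibitem[ST]{ST} T.~Schedler, A.~Tirelli. Symplectic resolutions for multiplicative quiver varieties and character varieties for punctured surfaces. arXiv:1812.07687.

\bibitem[\v{S}V]{SV} \v{S}.~\v{S}penko, M.~Van den Bergh. Non-commutative resolutions of quotient singularities for reductive groups. \emph{Invent. Math.} 210 (2017), 3--67.

\bibitem[Te]{Te} C.~Teleman. The quantization conjecture revisited. \emph{Ann. of Math.} 152 (2000), 1--43.

\bibitem[VV]{VV} M.~Varagnolo, E.~Vasserot. Double affine Hecke algebras at roots of unity. \emph{Represent. Theory} 14 (2010), 510--600.

\bibitem[We]{We} C.~Weibel. The Hodge filtration and cyclic homology. \emph{$K$-Theory} 12 (1997), 145--164.

\bibitem[Ya]{Ya} D.~Yamakawa. Geometry of multiplicative preprojective algebra. arXiv:0710.2649.

\end{thebibliography}

\end{document}
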